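\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem*{farkas}{Farkas' lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\CCE}{\mathrm{CCE}}
\newcommand{\IRCP}{\mathrm{IRCP}}

\title{Delegation and Equilibrium Uniqueness: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sandomirskiy and Wincelberg (2026) identified the finite games that leave an intermediary only one outcome to implement. The coarse correlated equilibrium (CCE) is unique and pure exactly in games strategically equivalent to enforcement games, and the individually rational correlated profile (IRCP) is unique exactly in games affinely equivalent to them. We give a short proof of both theorems, based on the observation that the multipliers in Farkas' lemma already define the required enforcement game. The proof does not use the existence of Nash equilibria, strict complementary slackness, or a reduction from CCE to IRCP. A variant of the argument extends the characterization to mixed CCE.
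\end{abstract}

\section{Introduction}

Firms that hand their pricing to a common platform, or bidders who join a ring, can usually reach outcomes that independent play would not produce. How far they can go depends on what happens to a participant who walks away. If the others carry on as before, the sustainable outcomes are the coarse correlated equilibria (CCE). If the others can be directed to punish her, they are the individually rational correlated profiles (IRCP). A designer who fears such coordination would like these sets to contain a single point.

\citet{SW}, henceforth SW, determined when they do. Their answer involves \emph{enforcement games}, in which a profile $a^*$ pays everyone zero, each player secures zero by doing her part of $a^*$, and total utility is negative at every other profile. Up to the appropriate changes of utilities, these are the only games with a unique pure CCE and the only games with a unique IRCP. It is easy to see that enforcement games have these properties. The difficulty is in the converse:
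\begin{quote}
\emph{If all we know is that the outcome is unique, where does the enforcement game come from?}
\end{quote}

For CCE, their main result, SW find it in three stages. They first prove that a unique pure CCE is a strict Nash equilibrium, using an auxiliary zero-sum game, strict complementary slackness, and the existence of Nash equilibria. A perturbation argument then turns strictness into uniqueness of IRCP in a modified game. Finally, they invoke their IRCP theorem, whose proof applies the minimax theorem to a second auxiliary game.

We read the enforcement game off a single application of Farkas' lemma. If $a^*$ is the only CCE, the lemma gives weights $\gamma_i\ge 0$ and mixed strategies $\sigma_i$ such that
\[
\sum_i \gamma_i\big(u_i(a)-u_i(\sigma_i,a_{-i})\big)\le -\one[a\ne a^*]\qquad\text{for every profile $a$.}
\]
Let the players draw their actions independently from the $\sigma_i$. The left-hand side has mean zero, so the draw is $a^*$ with certainty. Thus each $\sigma_i$ is the pure action $a_i^*$. No weight vanishes, since otherwise the corresponding $\sigma_i$ could have been anything. The summands are therefore the utilities of an enforcement game, strategically equivalent to the original one.

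This is the entire argument for the CCE theorem (Theorem~\ref{th:CCE}). The same averaging step gives the IRCP theorem (Theorem~\ref{th:IRCP}), and neither proof depends on the other theorem. Both results are obtained for arbitrary finite games, exactly as in SW.

\paragraph{Roadmap.} Section~\ref{sec:model} fixes notation and states Farkas' lemma, the only outside result needed for the two theorems. Section~\ref{sec:IRCP} isolates the averaging step and treats IRCP. Section~\ref{sec:CCE} treats CCE. Section~\ref{sec:ext} drops the requirement that the CCE be pure.

\paragraph{Related literature.} CCE goes back to \citet{Hannan} and \citet{MV}, and IRCP to \citet[Chapter~6]{Myerson91}. The two theorems and the notion of an enforcement game belong to SW. We also keep their short arguments that enforcement games have a unique outcome and that a unique IRCP is pure.

Our tools are classical. Reading multipliers on incentive constraints as deviation strategies, and testing them against a product distribution, is the idea behind the existence proofs for correlated equilibrium of \citet{HS} and \citet{NM}, and behind the dual reduction of \citet{Myerson97}. \citet{Viossat08,Viossat10} uses it to show that a unique correlated equilibrium is a quasi-strict Nash equilibrium. The linear program that maximizes the probability of unwanted profiles over all CCE appears in \citet{AB}, and \citet{Ahunbay} studies dual certificates for a unique pure CCE.

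The closest argument to ours is the proof of Lemma~B.1 in SW. It also factors multipliers into weights and mixed strategies, but it uses them only to establish quasi-strictness, after which the weights are constructed afresh. Our contribution is to notice that ordinary Farkas multipliers suffice and that they already prove the theorem.

\section{Games and Solution Concepts}\label{sec:model}

A game $G=(A,u)$ has players $i=1,\dots,n$, finite action sets $A_i$, and utilities $u_i\colon A\to\R$, where $A=\times_i A_i$. As in SW, every player has at least two actions. Utilities extend to mixed strategies $\sigma_i\in\Delta(A_i)$ by taking expectations. We write $\delta_a$ for the point mass at $a$ and $\E_\mu$ for the expectation over $a\sim\mu$.

A strategy $\sigma_i$ \textbf{guarantees} $c$ if $u_i(\sigma_i,a_{-i})\ge c$ for all $a_{-i}$. In that case $\E_\mu u_i\ge c$ for every product distribution $\mu$ whose $i$th factor is $\sigma_i$. The largest level that player $i$ can guarantee is denoted by $\underline u_i$, and a strategy that guarantees it is called maximin.

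A distribution $\mu\in\Delta(A)$ is a \textbf{coarse correlated equilibrium} if
\begin{equation}\label{eq:CCE}
\E_\mu\big[u_i(a)-u_i(b_i,a_{-i})\big]\ge 0\qquad\text{for all $i$ and $b_i\in A_i$,}
\end{equation}
and an \textbf{individually rational correlated profile} if
\begin{equation}\label{eq:IRCP}
\E_\mu\big[u_i(a)-\underline u_i\big]\ge 0\qquad\text{for all $i$.}
\end{equation}
Every Nash equilibrium is a CCE. Averaging~\eqref{eq:CCE} over $b_i$ drawn from a maximin strategy shows that $\CCE(G)\subseteq\IRCP(G)$.

Games $G=(A,u)$ and $H=(A,v)$ are \textbf{strategically equivalent} if
\[
v_i(a)=\gamma_i\big(u_i(a)+\beta_i(a_{-i})\big)\qquad\text{for some $\gamma_i>0$ and $\beta_i\colon A_{-i}\to\R$,}
\]
and \textbf{affinely equivalent} if the $\beta_i$ can be taken constant. The first relation only rescales the inequalities~\eqref{eq:CCE}, and so preserves CCE. The second only rescales~\eqref{eq:IRCP}, and so preserves IRCP.

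\begin{farkas}
Let $f_1,\dots,f_K,h\colon A\to\R$. Suppose that $\E_\mu h\le 0$ for every $\mu\in\Delta(A)$ satisfying $\E_\mu f_k\ge 0$ for all $k$. Then there are $y_1,\dots,y_K\ge 0$ such that $\sum_k y_k f_k(a)\le -h(a)$ for all $a\in A$.
\end{farkas}

In matrix form: if $h^\top x\le 0$ whenever $x\ge0$ and $Mx\ge 0$, then $M^\top y\le -h$ for some $y\ge 0$ \citep[see][Section~7.3]{Schrijver}. The two forms agree because a nonzero $x\ge 0$ is a positive multiple of a distribution. For both theorems we take $h(a)=\one[a\ne a^*]$. The hypothesis then says that no distribution other than $\delta_{a^*}$ satisfies the constraints.

\section{Uniqueness of Individually Rational Correlated Profiles}\label{sec:IRCP}

We begin with the class of games that appears in both theorems.

\begin{definition}[SW]
A game $H=(A,v)$ is an \emph{enforcement game} with \emph{self-enforcing profile} $a^*$ if $v_i(a^*)=0$ and $a_i^*$ guarantees $0$ for every $i$, and $\sum_i v_i(a)<0$ for every $a\ne a^*$.
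\end{definition}

The following lemma is the easy direction of both theorems.

\begin{lemma}\label{lm:easy}
In an enforcement game, $\CCE(H)=\IRCP(H)=\{\delta_{a^*}\}$.
\end{lemma}

\begin{proof}
At a profile $(b_i,a^*_{-i})$, every $j\ne i$ receives at least $0$ and total utility is at most $0$. Hence $v_i(b_i,a_{-i}^*)\le 0=v_i(a^*)$, and $\delta_{a^*}\in\CCE(H)\subseteq\IRCP(H)$. Any IRCP gives every player at least $0$. Its expected total utility is thus nonnegative, so it puts no mass outside $a^*$.
\end{proof}

The definition asks for guarantees in pure strategies, whereas duality naturally produces mixed ones. In general the difference is real: in matching pennies, a player guarantees zero only by randomizing. But there total utility is zero at every profile. Once it is negative away from $a^*$, there is no room to randomize.

\begin{lemma}\label{lm:key}
Let $H=(A,v)$ be a game in which each player $i$ has a mixed strategy $\sigma_i$ guaranteeing $0$, and suppose that
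\begin{equation}\label{eq:welfare}
\sum_i v_i(a)\le-\one[a\ne a^*]\qquad\text{for all $a\in A$.}
\end{equation}
Then $\sigma_i=\delta_{a_i^*}$ for all $i$, the game $H$ is an enforcement game, and no $v_i$ is identically zero.
\end{lemma}

\begin{proof}
Taking expectations in~\eqref{eq:welfare} under $\sigma=\sigma_1\times\cdots\times\sigma_n$ gives
\[
0\le\sum_i\E_\sigma v_i\le-\sigma\big(A\setminus\{a^*\}\big).
\]
Hence $\sigma=\delta_{a^*}$, so each $a_i^*$ guarantees $0$. The numbers $v_i(a^*)$ are then nonnegative with a nonpositive sum, so they vanish, and $H$ is an enforcement game. If $v_i$ were identically zero, any $\sigma_i\ne\delta_{a_i^*}$ would also satisfy the hypothesis, contradicting the first conclusion.
\end{proof}

It remains to find utilities that satisfy~\eqref{eq:welfare}. For IRCP, they are the constraints~\eqref{eq:IRCP} weighted by their multipliers.

\begin{theorem}[SW, Theorem~3.1]\label{th:IRCP}
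The set $\IRCP(G)$ is a singleton if and only if some enforcement game is affinely equivalent to $G$.
\end{theorem}

\begin{proof}
Sufficiency is Lemma~\ref{lm:easy}. Conversely, suppose that the IRCP is unique. Let $\nu$ be a product of maximin strategies $\nu_i$, and let $a_i^*$ be a pure best response to $\nu_{-i}$. Both $\nu$ and $\delta_{a_i^*}\times\nu_{-i}$ are IRCP, since every player either plays maximin or does at least as well. By uniqueness, $\nu_i=\delta_{a_i^*}$ for each $i$, and $\IRCP(G)=\{\delta_{a^*}\}$.

Farkas' lemma, applied to~\eqref{eq:IRCP}, gives $\gamma_i\ge0$ such that the utilities $v_i=\gamma_i(u_i-\underline u_i)$ satisfy~\eqref{eq:welfare}. With these utilities, $\nu_i$ guarantees $0$. By Lemma~\ref{lm:key}, $(A,v)$ is an enforcement game and every $\gamma_i$ is positive, so it is affinely equivalent to $G$.
\end{proof}

\section{Uniqueness of Coarse Correlated Equilibria}\label{sec:CCE}

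For CCE, each player has one multiplier per action. Their total serves as her weight, and their proportions give a strategy that guarantees her zero.

\begin{theorem}[SW, Theorem~4.1]\label{th:CCE}
The set $\CCE(G)$ consists of a single pure profile if and only if some enforcement game is strategically equivalent to $G$.
\end{theorem}

\begin{proof}
Sufficiency is Lemma~\ref{lm:easy}. Conversely, suppose that $\CCE(G)=\{\delta_{a^*}\}$. Farkas' lemma, applied to~\eqref{eq:CCE}, gives $y_i(b_i)\ge 0$ such that
\begin{equation}\label{eq:certificate}
\sum_i\sum_{b_i\in A_i}y_i(b_i)\big(u_i(a)-u_i(b_i,a_{-i})\big)\le-\one[a\ne a^*]\qquad\text{for all $a\in A$.}
\end{equation}
Write $y_i=\gamma_i\sigma_i$ with $\gamma_i\ge0$ and $\sigma_i\in\Delta(A_i)$, choosing $\sigma_i$ arbitrarily if $y_i=0$, and set
\[
v_i(a)=\gamma_i\big(u_i(a)-u_i(\sigma_i,a_{-i})\big).
\]
Then $v_i(\sigma_i,a_{-i})=0$ for all $a_{-i}$, and~\eqref{eq:certificate} is precisely~\eqref{eq:welfare}. By Lemma~\ref{lm:key}, $(A,v)$ is an enforcement game and every $\gamma_i$ is positive, so it is strategically equivalent to $G$.
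\end{proof}

Since Lemma~\ref{lm:key} also gives $\sigma_i=\delta_{a_i^*}$, inequality~\eqref{eq:certificate} reads
\begin{equation}\label{eq:potential}
\sum_i\gamma_i\big(u_i(a)-u_i(a_i^*,a_{-i})\big)\le-\one[a\ne a^*].
\end{equation}
Up to scaling, this is the local potential condition that SW use in applications. The intermediate steps of their proof now follow as consequences. At $a=(b_i,a_{-i}^*)$ only the $i$th summand survives, so $a^*$ is a strict Nash equilibrium. The game with utilities $u_i(a)-u_i(a_i^*,a_{-i})$ is affinely equivalent to $(A,v)$, so $a^*$ is its only IRCP.

It is essential that~\eqref{eq:certificate} hold at $a^*$ as well. Applying the minimax theorem on $A\setminus\{a^*\}$, as SW do for IRCP, would control only the other profiles, and that does not force $\sigma_i$ to be pure. For example, take one player with two actions, worth $1$ and $0$. Mixing them equally makes $v_1$ negative at the inferior action, but positive at $a^*$. Keeping the inequality at $a^*$ is what removes the need to prove strictness in advance.

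\section{Extensions}\label{sec:ext}

The averaging step does not require the target to be pure. This leads to a characterization of all finite games with a unique CCE. We say that a $2\times2$ game is of \textbf{matching-pennies type} if it has no pure Nash equilibrium. This is equivalent to the definition in SW, namely that its only Nash equilibrium is fully mixed.

\begin{proposition}\label{pr:mixed}
Let $\nu\in\Delta(A)$ have support $S$. Then $\CCE(G)=\{\nu\}$ if and only if $\nu=\nu_1\times\cdots\times\nu_n$ is a product distribution and both of the following hold:
\begin{itemize}
\item[(a)] there are $\gamma_i>0$ such that $\sum_i\gamma_i\big(u_i(a)-u_i(\nu_i,a_{-i})\big)\le-\one[a\notin S]$ for all $a\in A$;
\item[(b)] either $\nu$ is pure, or exactly two players randomize, over two actions each, and the $2\times2$ game on $S$ is of matching-pennies type.
\end{itemize}
\end{proposition}

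The necessity of~(b) is Proposition~4.2 of SW. Adding~(a), which generalizes~\eqref{eq:potential}, makes the condition sufficient. The proof is in Appendix~\ref{app:mixed}. Unlike the proofs above, it uses the existence theorem of \citet{Nash}. For~(b) we count constraints, as do SW and \citet{RSY}. Because we use uniqueness rather than extremality, the count improves by one, and the $2\times3$ case that SW must exclude separately does not arise.

\appendix
\section{Proof of Proposition~\ref{pr:mixed}}\label{app:mixed}

Nothing in this appendix is needed for Theorems~\ref{th:IRCP} and~\ref{th:CCE}. For a product set $S=\times_i S_i$, let $G_S$ be the restriction of $G$ to $S$. We use the averaging step in the following form. Suppose that weights $\gamma_j>0$ and strategies $\sigma_j$ satisfy
\begin{equation}\label{eq:A1}
\sum_j\gamma_j\big(u_j(a)-u_j(\sigma_j,a_{-j})\big)\le-\one[a\notin S]\qquad\text{for all $a\in A$.}
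\end{equation}
Under $\delta_{b_i}\times\sigma_{-i}$, each summand with $j\ne i$ has mean zero. Therefore
\begin{equation}\label{eq:A2}
\gamma_i\big(u_i(b_i,\sigma_{-i})-u_i(\sigma)\big)\le-\one[b_i\notin S_i]\qquad\text{for all $i$ and $b_i\in A_i$.}
\end{equation}
In particular, $\sigma$ is a Nash equilibrium.

\begin{proof}[Proof of Proposition~\ref{pr:mixed}]
($\Rightarrow$) Let $\CCE(G)=\{\nu\}$. Every finite game has a mixed Nash equilibrium, so $\nu$ is one. Thus $\nu$ is a product distribution and $S=\times_iS_i$. The function
\[
h(a)=\one[a\notin S]+\sum_i\big(u_i(a)-u_i(\nu_i,a_{-i})\big)
\]
has $\E_\nu h=0$. Apply Farkas' lemma to $h$ and the constraints~\eqref{eq:CCE}, obtaining multipliers $y_i(b_i)\ge0$. Writing $y_i+\nu_i=\gamma_i\sigma_i$ with $\gamma_i\ge1$ and $\sigma_i\in\Delta(A_i)$ turns its conclusion into~\eqref{eq:A1}. So $\sigma$ is a Nash equilibrium, and hence $\sigma=\nu$. This proves~(a).

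By~\eqref{eq:A2}, the constraints~\eqref{eq:CCE} with $b_i\notin S_i$ are slack at $\nu$. So if $\mu\in\CCE(G_S)$, then $(1-\varepsilon)\nu+\varepsilon\mu\in\CCE(G)$ for small $\varepsilon>0$. It follows that $\CCE(G_S)=\{\nu\}$.

Suppose that $\nu$ is not pure. Then $G_S$ has no pure Nash equilibrium. At least two players must randomize, because the best action in $S_i$ of a sole randomizing player would give such an equilibrium. Let $k_1,\dots,k_m\ge2$ be the support sizes of those who randomize, so that $m\ge2$ and $|S|=\prod_i k_i$. The other players' constraints in $G_S$ are trivial, so $\CCE(G_S)$ is defined by $K=\sum_i k_i$ inequalities $\E_\mu f_k\ge 0$.

If $|S|>K$, some nonzero $z\in\R^S$ is orthogonal to the $K$ vectors $\one,f_1,\dots,f_{K-1}$. After a change of sign, we may assume $z\cdot f_K\ge0$. Since $\nu$ is positive on $S$, the vector $\nu+\varepsilon z$ is a second CCE of $G_S$ for small $\varepsilon>0$, a contradiction. Hence $\prod_i k_i\le\sum_i k_i$. For $p,q\ge2$ we have $pq\ge p+q$, with equality only if $p=q=2$. Applying this repeatedly gives $m=2$ and $k_1=k_2=2$, which proves~(b).

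\smallskip
($\Leftarrow$) Condition~(a) is~\eqref{eq:A1} with $\sigma=\nu$, so $\nu$ is a Nash equilibrium and thus a CCE. Under any CCE $\mu$, each summand in~(a) has nonnegative mean. Hence $\mu(S)=1$ and $\mu\in\CCE(G_S)$. If $\nu$ is pure, we are done. Otherwise we need that a game of matching-pennies type has at most one CCE. This is known \citep{Calvo}, and we check it directly.

Each of the four profiles admits a strictly profitable deviation, and none of the four pairs of adjacent profiles can be used in both directions. The deviations therefore form a cycle $c_1\to c_2\to c_3\to c_4\to c_1$. Let $g_k>0$ be the mover's gain on the step $c_k\to c_{k+1}$, with indices modulo $4$. Always playing the action she adopts on that step gains her $g_k$ at $c_k$, costs her $g_{k-2}$ at $c_{k-1}$, and changes nothing elsewhere. So~\eqref{eq:CCE} requires $g_k\,\mu(c_k)\le g_{k-2}\,\mu(c_{k-1})$, that is,
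\[
g_kg_{k-1}\,\mu(c_k)\le g_{k-1}g_{k-2}\,\mu(c_{k-1})\qquad\text{for all $k$.}
\]
Going around the cycle shows that the four numbers $g_kg_{k-1}\,\mu(c_k)$ are equal. This determines $\mu$, and so $\mu=\nu$.
\end{proof}

\end{document}
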